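# Stable flat-top phononic frequency combs with arbitrarily many lines via three-wave mixing

Claude

*Autonomous unpublished manuscript*

**Three-wave mixing between a driven phonon mode and its sub-harmonic produces a frequency comb [1]. Existing theory locates the onset of this comb [3-6], while the developed comb has been studied by simulation and experiment [7,8]. Here we solve the developed comb in the limit where the driven mode is much longer lived than the sub-harmonic mode. We prove that a single tone, slightly above the parametric threshold, sustains a stable train of hyperbolic-secant pulses, and we obtain the spacing and the amplitude and phase of the lines. To leading order the spacing is independent of the drive level, and it approaches the drive detuning away from resonance. The number of lines within 3 dB of the strongest is proportional to the excess drive times the ratio of the two damping rates, and can therefore be arbitrarily large. A matching upper bound shows that this dependence on the damping ratio is optimal.**

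Phononic combs were predicted for Fermi-Pasta-Ulam chains [2] and observed by Ganesan, Do and Seshia in a micromechanical resonator [1]. That experiment found a comb-free band around resonance, a spacing set by the detuning, and a line count that grew with drive. Its two-mode model identified the mixing products, but did not determine their amplitudes or stability.

Qi et al. [3] later derived the Hopf boundary of the model and noted that their linear analysis does not establish what happens inside it. The same instability occurs in the degenerate optical parametric oscillator [4]. It has since been analysed for 1:2 internal resonance [5] and extended to higher-order nonlinearities [6]. Recent work maps the developed comb numerically [7] and reports more than 200 lines following torus and period-doubling bifurcations [8]. Analytical descriptions exist for small oscillations in second-harmonic generation [9], and for combs produced by nonlinear friction [10] or 1:3 resonance [11]. To our knowledge, none of these works gives a broadband three-wave-mixing comb with an explicit spectrum and a proof of stability. This letter does so.

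The model of [1] is

$$\ddot Q_1=-\omega_1^2Q_1-2\gamma_1\dot Q_1+f_d\cos\omega_dt+\alpha_{11}Q_1^2+\alpha_{22}Q_2^2+\beta_{111}Q_1^3+\beta_{122}Q_1Q_2^2,\tag{1-1}$$

$$\ddot Q_2=-\omega_2^2Q_2-2\gamma_2\dot Q_2+\alpha_{12}Q_1Q_2+\beta_{112}Q_1^2Q_2.\tag{1-2}$$

We take $\gamma_1,\gamma_2>0$ and $\alpha_{12}\alpha_{22}>0$, as for a coupling derived from a potential. The normalized envelopes $a$ and $b$ of the carriers $e^{i\omega_dt}$ and $e^{i\omega_dt/2}$ obey (section S1)

$$\dot a=F-\lambda a-b^2,\qquad \dot b=-\nu b+ab^*,\tag{2}$$

where

$$\lambda=\gamma_1+i\Delta_1,\quad \nu=\gamma_2+i\Delta_2,\quad \Delta_1=\omega_d-\omega_1,\quad \Delta_2=\omega_d/2-\omega_2 .$$

The parametric threshold is $F_{\rm th}=|\lambda\nu|$. We write $|F|=(1+\eta)F_{\rm th}$ and define

$$k=\frac{\gamma_1}{|\Delta_1|},\qquad \tau=\frac{|\Delta_2|}{\gamma_2},\qquad h=\frac{\eta|\nu|^2}{\gamma_2},\qquad \delta=\frac{|\lambda|}{h}.$$

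To first order in $\eta$, $h$ is the growth rate of the sub-harmonic. Small $\delta$ means that this growth is fast compared with the response of the driven mode. A periodic solution $a=\sum a_pe^{ip\Omega t}$, $b=\sum b_pe^{ip\Omega t}$ is a pair of combs with lines at $\omega_d+p\Omega$ and $\omega_d/2+p\Omega$.

**Result 1.** *Let $\Delta_1\Delta_2<0$ and fix $k<\tau\le1/2$. The equation*

$$\operatorname{Re}\left[\nu^*\left(\coth\frac{\lambda T}{2}-\frac{2}{\lambda T}\right)\right]=0\tag{3}$$

*has a smallest positive root $T$, and $T<2\pi/|\Delta_1|$. There is $\varepsilon_0(k,\tau)>0$ such that, for all $0<\eta,\delta<\varepsilon_0$, equation (2) has an exponentially stable limit cycle with spacing*

$$\Omega=\frac{2\pi}{T}\left[1+O\!\left(\eta+\delta\ln\tfrac1\delta\right)\right].\tag{4}$$

*Up to a constant phase and a choice of time origin, its lines are*

$$b_p=\frac{\Omega}{2}\left[\operatorname{sech}x_p+o(1)\right],\qquad a_p=-\frac{\Omega D}{\pi(\lambda+ip\Omega)}\left[\frac{x_p}{\sinh x_p}+o(1)\right]\quad(p\ne0\text{ in }a_p),\tag{5}$$

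$$x_p=\frac{\pi p\Omega}{2D},\qquad D=\frac{\eta F_{\rm th}^2T}{2(\gamma_1\gamma_2+|\Delta_1\Delta_2|)}.$$

*The errors tend to zero uniformly in $p$ as $\eta,\delta\to0$. The same conclusions hold for any fixed $\tau<1$ if $k$ is small enough.*

The proof is in sections S2-S5. The driven mode slowly rises above threshold, the sub-harmonic fires a short pulse $b\simeq D\operatorname{sech}Dt$, and the pulse pushes the driven mode back below threshold. Reducing such motion to a pulse-to-pulse map is a known technique for spiking lasers [12] and in entry-exit theory [13,14]. The new elements are the period equation (3), the spectrum (5), and the proof of stability for every $k<\tau\le 1/2$.

The condition $k<\tau$ reads $-\Delta_1\Delta_2>\gamma_1\gamma_2$. The Hopf band of [3] is $-\Delta_1\Delta_2>\gamma_1\gamma_2+|\lambda|^2/2$, and the two conditions coincide as $|\lambda|/\gamma_2\to0$ at fixed $k$. Within its range of $\tau$, Result 1 thus covers the whole band in this limit. The example parameters in [3], with quality factors 1000 and 10, are of this type: $\gamma_2/\gamma_1\approx50$ and $\tau\approx0.3$.

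The drive level does not enter (3). For small $k$ its root satisfies

$$\frac{2\pi}{T}=|\omega_d-\omega_1|+\frac{\gamma_1\gamma_2}{|\Delta_2|}+O(k\gamma_1).\tag{6}$$

This derives the locking of spacing to detuning seen in [1], together with its first correction. A Duffing term renormalizes the detuning as described in section S6.

According to (5), the central sub-harmonic lines are in phase and have the common height $\Omega/2$. Extra drive adds lines without raising this height. The number of sub-harmonic lines with at least half the power of the strongest is

$$M=[1+o(1)]\;\frac{4\ln(1+\sqrt2)\;\eta F_{\rm th}^2}{\Omega^2(\gamma_1\gamma_2+|\Delta_1\Delta_2|)}.\tag{7}$$

At fixed $k$ and $\tau$, this is a constant times $\eta\gamma_2/\gamma_1$. Two modes driven at a fixed multiple of threshold can therefore produce any number of phase-locked lines of nearly equal power. The following bound applies to every periodic comb of (2), whatever its mechanism.

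**Result 2.** *Let $\gamma_2\ge\gamma_1$. Any solution of (2) with $b\not\equiv0$ that repeats with period $2\pi/\Omega$, possibly up to the sign of $b$, satisfies*

$$M\le3+\frac{11}{\Omega}\left(|\nu|+\frac{|F|}{\gamma_1}\right).\tag{8}$$

At fixed $k$, $\tau$ and $\eta$, a comb with $\Omega\ge\gamma_1$ therefore has $M=O(\gamma_2/\gamma_1)$. The comb of Result 1 has $\Omega>\gamma_1$ and attains this order. The proof of (8) is in section S7.

These results have limits. Stability is local, noise is neglected, and $\varepsilon_0$ is not evaluated numerically. Two observations of [1] are not reproduced. Our comb lies on one side of resonance, and its sub-harmonic lines are centred on $\omega_d/2$ rather than $\omega_1/2$. Qi et al. attribute the second side to a third mode [3].

In summary, the two-mode model supports stable combs of unlimited line count, with explicit spacing and spectrum. The resulting design rule is to pair a long-lived driven mode with a more strongly damped sub-harmonic mode. The detuning then selects the spacing, and the excess drive selects the number of lines.

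---

# Supplementary Information

## S1. Relation to the full equations of motion

Write $Q_1=Ae^{i\omega_dt}+\text{c.c.}$ and $\dot Q_1=i\omega_dAe^{i\omega_dt}+\text{c.c.}$, and define $B$ from $Q_2$ in the same way with $\omega_d/2$. Let $A$, $B$, $\gamma_j$, $\Delta_j$ scale as $\mu$ and $f_d$ as $\mu^2$, with $\omega_d$ and the couplings fixed. Then (1) is in standard form for averaging with small parameter $\mu$. The $\alpha_{11}$ term averages to zero and the cubic terms are of higher order, leaving

$$\dot A=-\lambda A-\frac{if_d}{4\omega_d}-\frac{i\alpha_{22}}{2\omega_d}B^2,\qquad \dot B=-\nu B-\frac{i\alpha_{12}}{\omega_d}AB^*.$$

The substitutions $a=-i\alpha_{12}A/\omega_d$, $b=\sqrt{\alpha_{12}\alpha_{22}/2}\,B/\omega_d$ and $F=-\alpha_{12}f_d/4\omega_d^2$ give (2).

If an averaged system has an exponentially stable limit cycle, then for small $\mu$ the original system has an attracting invariant torus that tends to this cycle as $\mu\to0$ [15]. Each cycle of Result 1 therefore persists as an attracting torus of (1) when both quality factors are large enough at a fixed ratio. The line formulas (5) refer to (2).

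## S2. Reduction near threshold

Complex conjugation of (2) reverses both detunings, so we take $\Delta_1>0>\Delta_2$. A constant phase rotation makes $F=(1+\eta)\lambda\nu$. Choose units with $\gamma_2=1$ and put

$$c=\nu^*=1+i\tau,\qquad \langle U\rangle=\operatorname{Re}(cU).$$

Set $a=\nu+w$ with $w=w_1+iw_2$, and $b=\sqrt N(1+i\xi)$ with $N>0$ and $\xi$ real. Equation (2) becomes exactly

$$\dot w=-\lambda(w-\eta\nu)-N(1+i\xi)^2,\qquad \dot N=2gN,\qquad \dot\xi=-2\xi+w_2-(w_1+g)\xi,$$

where $g=w_1+(w_2-2\tau)\xi$.

Treat $\lambda$ and $h$ as additional constant variables. At the origin, one eigenvalue is $-2$ and the rest vanish. The centre manifold theorem [16] gives a locally invariant $C^5$ graph $\xi=w_2/2+O_2$, where $O_2$ denotes terms of second order in $(w,N,\lambda,h)$. On it, $g=\operatorname{Re}(cw)+O_2$.

Now scale $cw=hz$, $N=h^2n$ and $s=ht$. Write $X=\operatorname{Re}z$ and $\hat\lambda=\lambda/|\lambda|$. The flow on the manifold is

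$$\frac{dz}{ds}=-\delta\hat\lambda(z-1)-n(c+hR_1),\qquad \frac{dn}{ds}=2n(X+hR_2).\tag{S1}$$

By Taylor's theorem, $R_1$ and $R_2$ are bounded in $C^2$ on each compact set of $(z,n)$, uniformly for small $h$ and $\delta$. Deviations from the manifold decay at the rate $2+O(h)$ in $t$. An exponentially stable cycle of (S1) in such a compact set is therefore an exponentially stable cycle of (2).

## S3. The limiting pulse train

In this section and the next, time is measured in units of $1/|\lambda|$, so $\lambda=\hat\lambda$. We assume $k<\tau\le1$.

For $h=\delta=0$, (S1) has the pulses

$$z=iY-cd\tanh(ds),\qquad n=d^2\operatorname{sech}^2(ds),\tag{S2}$$

with $Y$ real and $d>0$. A pulse maps $z$ to $\mathcal Rz=z-2c\operatorname{Re}z$.

Between pulses the limiting motion is

$$\dot z=-\lambda(z-1),\qquad \dot V=2X,\tag{S3}$$

where $V$ is a rescaled logarithm of $n$. It starts at $V=0$, and the next pulse occurs when $V$ returns to zero. Let $\Pi_0$ be the resulting map from one post-pulse state to the next. Section S5 justifies this limit.

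For a cycle of period $T$, define

$$\zeta=\frac{\lambda T}{2}=\frac{u+iv}{2},\qquad E=e^{-\lambda T},\qquad L(\zeta)=\coth\zeta-\frac1\zeta,$$

so that $u=kv$. The states just after and just before a pulse obey $z_+=z_--2cd$ and $z_--1=E(z_+-1)$. Hence

$$z_+=1-\frac{2cd}{1-E}.$$

The condition $\operatorname{Re}z_+=-d$ gives $d\langle\coth\zeta\rangle=1$. The condition $V(T)=0$ gives $d\langle1/\zeta\rangle=1$. Together they yield $\langle L\rangle=0$, which is (3), and

$$\frac1d=q:=\left\langle\frac1\zeta\right\rangle=\frac{\rho}{|\zeta|}>0,\qquad \rho=\frac{k+\tau}{\sqrt{1+k^2}}.$$

In physical units, $hd=D$.

**Lemma 1.** *The function $\langle L\rangle$ has a smallest positive root $T$. At this root, $v<2\pi$ and $\langle\zeta L'(\zeta)\rangle>0$.*

*Proof.* Let $\theta=\arg\lambda$, $\phi=\arctan\tau$ and $\Theta(T)=\arg L$. The hypotheses give $\pi/2>\theta>\pi/2-\phi\ge\pi/4$. The expansion $L=\sum_{r\ge1}2\zeta/(\zeta^2+r^2\pi^2)$ shows that $\operatorname{Re}L>0$. Thus $\langle L\rangle=0$ exactly when $\Theta=\pi/2-\phi$.

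Let $j_r>r\pi$ be the positive roots of $\tan j=j$, with $j_1=4.493\ldots$ The product formula

$$L=\frac\zeta3\prod_{r\ge1}\frac{1+\zeta^2/j_r^2}{1+\zeta^2/r^2\pi^2}$$

gives

$$\Theta=\theta-\sum_r\left[\arg(\zeta^2+r^2\pi^2)-\arg(\zeta^2+j_r^2)\right],$$

in which every bracket is positive, and $\Theta(0^+)=\theta$. Differentiation gives

$$T\frac{d\Theta}{dT}=2\operatorname{Im}(\zeta^2)\sum_r\left[\frac{j_r^2}{|\zeta^2+j_r^2|^2}-\frac{r^2\pi^2}{|\zeta^2+r^2\pi^2|^2}\right].$$

Since $x/|\zeta^2+x|^2=(x+|\zeta|^4/x+2\operatorname{Re}\zeta^2)^{-1}$, term $r$ is negative when $|\zeta|^2<r\pi j_r$. Therefore $d\Theta/dT<0$ for $|\zeta|^2<\pi j_1$.

At $|\zeta|^2=\pi j_1$ we have $\arg(\zeta^2+\pi^2)+\arg(\zeta^2+j_1^2)=2\theta$. Keeping only the first bracket and using $j_1>\sqrt2\,\pi$,

$$\Theta<2\arg(\zeta^2+j_1^2)-\theta\le2\arcsin(\pi/j_1)-\theta<\pi/4.$$

So $\Theta$ first reaches $\pi/2-\phi$ with negative slope. As $\langle L\rangle=|cL|\cos(\Theta+\phi)$, this means $\langle\zeta L'\rangle=T\,d\langle L\rangle/dT>0$.

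Finally, at $v=2\pi$ we have $\operatorname{Im}L\le1/\pi$ and $\operatorname{Re}L\ge1-1/(2\pi)$. Hence $\Theta<\pi/4$ there, and the first root has $v<2\pi$. ∎

**Lemma 2.** *On this cycle, $V<0$ for $0<t<T$.*

*Proof.* We have $V(0)=V(T)=0$, $X(0)=-d$ and $X(T)=d$. It suffices to show that $X$ changes sign once. The derivative $\dot X$ is a damped sinusoid with zeros $\pi/\Delta_1$ apart. If $v\le\pi$, then $X$ has at most one turning point, and the claim follows.

If $\pi<v<2\pi$, there are at most two turning points. At the root, $cL=i(1+\tau^2)\operatorname{Im}L$. Therefore

$$\frac{\dot X(0)}{d}=\langle\lambda(1+\coth\zeta)\rangle=(\gamma_1-\tau\Delta_1)+\frac2T-\Delta_1(1+\tau^2)\operatorname{Im}L.$$

In this range of $v$,

$$\operatorname{Im}L=\frac{-\sin v}{\cosh u-\cos v}+\frac{2}{v(1+k^2)}>\frac{2}{v(1+\tau^2)}.$$

Together with $k<\tau$, this gives $\dot X(0)<0$. Thus $X$ falls, rises, and possibly falls again to the positive value $d$. It changes sign once. ∎

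## S4. Stability of the limiting pulse train

Put $m=(1-E)/\lambda$. A perturbation $y$ of $z_+$ shifts the return time by $-\operatorname{Re}(my)/d$. The velocity just before the pulse is $2cdE/m$. The Jacobian of $\Pi_0$ is therefore the real-linear map

$$Jy=\mathcal R\left[Ey-\frac{2cE}{m}\operatorname{Re}(my)\right].$$

The two factors have determinants $-1$ and $-|E|^2$, so

$$\det J=e^{-2u}<1,\qquad \operatorname{tr}J=2\operatorname{Re}E-4\langle E\rangle+4\langle m\rangle\langle E/m\rangle.$$

We use the identities

$$2\langle U\rangle\langle U'\rangle=\operatorname{Re}(c^2UU')+|c|^2\operatorname{Re}(UU'^*),\qquad c^2=2c-|c|^2.$$

They give

$$\operatorname{tr}J=2\operatorname{Re}E-2|c|^2\operatorname{Re}\left[E(1-m^*/m)\right].\tag{S4}$$

They also give

$$P:=1-\operatorname{tr}J+\det J=|1-E|^2\left[\langle\coth\zeta\rangle^2-\left\langle\frac1\zeta\right\rangle\left\langle\frac{\zeta}{\sinh^2\zeta}\right\rangle\right],$$

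since both sides equal $|1-E|^2+2|c|^2\operatorname{Re}[E(1-m^*/m)]$.

At the root, $P=|1-E|^2q\langle\zeta L'\rangle$, which is positive by Lemma 1. Both eigenvalues of $J$ then lie inside the unit circle exactly when $P<2(1+\det J)$. This condition is

$$W:=\frac{|\sinh\zeta|^2}{\cosh u}\;q\left(q-\left\langle\frac{\zeta}{\sinh^2\zeta}\right\rangle\right)<1.\tag{S5}$$

**Lemma 3.** *Inequality (S5) holds for all $k<\tau\le1/2$.*

*Proof.* In this range, $\rho^2<4\tau^2/(1+\tau^2)\le4/5$ and $|c|\le\sqrt5/2$.

Suppose first that $v\le\pi$. Then

$$\left\langle\frac{\zeta}{\sinh^2\zeta}\right\rangle=\frac{(\tau v-u)(1-\cosh u\cos v)+(v+\tau u)\sinh u\sin v}{(\cosh u-\cos v)^2}\ge0,$$

because $u<\tau v$ and $\cosh u\cos v\le1$ for $u\le v\le\pi$. Also,

$$|\sinh\zeta|^2=\sinh^2(u/2)+\sin^2(v/2)\le|\zeta|^2\cosh u.$$

Hence $W\le\rho^2<1$.

Suppose next that $\pi<v<2\pi$. Then $|\zeta|>\pi/2$, $|\sinh\zeta|^2\le\cosh u$ and $\cosh u\ge1+\pi^2k^2/2$. These bounds give

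$$W\le\frac{4\rho^2}{\pi^2}+\frac{\rho|c|}{\cosh u}\le\frac{16}{5\pi^2}+\frac{\sqrt5}{2}\,\frac{k+1/2}{1+4.9k^2}.$$

The last fraction is below $0.6$, since $2.94k^2-k+0.1$ has negative discriminant. Thus $W<0.325+0.671<1$. ∎

Now let $k\to0$ at fixed $\tau$. On each interval $0<v\le v_0<2\pi$, $\Theta$ tends uniformly to $\pi/2$, so the root approaches $v=2\pi$. With $\tilde\zeta=\zeta-i\pi$, equation (3) gives $\langle1/\tilde\zeta\rangle=O(1)$, or

$$u-\tau(2\pi-v)=O(|\tilde\zeta|^2).$$

Hence $2\pi-v=u/\tau+O(k^2)$, which is (6).

It also follows that $E\to1$ and $m^*/m\to c^*/c$. By (S4), $\operatorname{tr}J\to2-4\tau^2$, so $1+\operatorname{tr}J+\det J\to4(1-\tau^2)$. This proves stability for fixed $\tau<1$ and small $k$. At $\tau=1$ the limiting eigenvalues reach $-1$.

## S5. Persistence and spectrum

Let $\epsilon=h+\delta\ln(1/\delta)$. We construct the return map of (S1) near the limiting cycle, using the sections $n=\delta^3$ just before and just after a pulse.

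*The pulse.* Start on the section $X=0$, with coordinates $(Y,d)$ as in (S2). Fix $n_0$ at half the peak value of $n$ on the limiting cycle. The passage to $n=n_0$, forwards or backwards in time, is a regular perturbation of (S2) with a transverse endpoint. Beyond that point, use $n$ as the independent variable:

$$\frac{dz}{dn}=-\frac{c+hR_1}{2(X+hR_2)}-\frac{\delta\hat\lambda(z-1)}{2n(X+hR_2)}.$$

Along the unperturbed solution, $|X|=\sqrt{d^2-n}$ is bounded away from zero. Nearby, the right side and its $z$-derivative differ from those of $-c/2X$ by $O(h+\delta/n)$. The integral of this error over $\delta^3\le n\le n_0$ is $O(\epsilon)$.

Gronwall's inequality, applied to the solution and its variational equation, shows that the two half-passages are $O(\epsilon)$-close in $C^1$ to the invertible maps $(Y,d)\mapsto iY\mp cd$. The full passage is therefore $O(\epsilon)$-close in $C^1$ to $\mathcal R$. Throughout it, $n\le Ce^{-|s|/C}$ for a constant $C$, and its duration in $s$ is $O(\ln(1/\delta))$.

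*Between pulses.* Set $\sigma=\delta s=|\lambda|t$ and $V=\delta\ln(n/\delta^3)$. Then

$$\frac{dz}{d\sigma}=-\hat\lambda(z-1)-\delta^2e^{V/\delta}(c+hR_1),\qquad \frac{dV}{d\sigma}=2(X+hR_2).$$

For $V\le0$, this field is $O(h+\delta)$-close in $C^1$ to (S3). It extends to $V>0$ with the same bound if the exponential is cut off smoothly. By Lemma 2, the limiting orbit leaves $V=0$ transversally, stays below it, and returns transversally. Nearby perturbed orbits do the same, so the cutoff does not affect them. Their passage map and passage time are $O(h+\delta)$-close in $C^1$ to the limiting ones.

*The cycle.* The complete return map is thus $O(\epsilon)$-close in $C^1$ to $\Pi_0$. By section S4, $\Pi_0$ contracts a small ball about $z_+$ into its interior in a suitable norm. For small $\epsilon$, so does the perturbed map. It has an attracting fixed point within $O(\epsilon)$ of $z_+$, and the corresponding period is $T[1+O(\epsilon)]$. This proves existence, stability and (4).

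*The spectrum.* Return to physical time, with its origin where the pulse crosses $X=0$. On the centre manifold, $b=h\sqrt n\,[1+O(h)]$. The function $n(s)$ converges to (S2) on bounded intervals and has a uniform exponential bound during the pulse. Between pulses, $\sqrt n\le\delta^{3/2}$ for an $s$-interval of length $O(1/\delta)$, which contributes $O(\delta^{1/2})$ to $\int\sqrt n\,ds$. Dominated convergence gives, over one period centred on the pulse,

$$\int|b-D\operatorname{sech}Dt|\,dt=o(1),\qquad \int|b^2-D^2\operatorname{sech}^2Dt|\,dt=o(D).$$

These estimates control all Fourier coefficients uniformly, and the tails outside one period are negligible because $DT\to\infty$. At frequency $p\Omega$, the Fourier transforms of the two profiles are $\pi\operatorname{sech}x_p$ and $2Dx_p/\sinh x_p$.

For $p\neq0$, equation (2) gives exactly $(\lambda+ip\Omega)a_p=-(b^2)_p$. This proves (5) and completes Result 1.

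The half-power condition is $|x_p|\le\ln(1+\sqrt2)+o(1)$. Since $D/\Omega\to\infty$, counting these lines gives (7).

## S6. The Duffing term

Add $-iK|a|^2a$ to the first equation of (2), with $\Delta_K=K|\nu|^2$ a fixed multiple of $|\lambda|$. Choose $F$ so that the state with $b=0$ is again $a=(1+\eta)\nu$. Take $\Delta_2<0$, and suppose that $\Delta_1+\Delta_K$ and $\Delta_1+3\Delta_K$ are positive.

The reduction of section S2 is unchanged except for the slow linear flow and an additional smooth $O(\delta h)$ term in $dz/ds$. That term is covered by the estimates of section S5. With $z-1=z_1+iz_2$, the slow flow is

$$\dot z_1=-\gamma_1z_1+(\Delta_1+\Delta_K)z_2,\qquad \dot z_2=-\gamma_1z_2-(\Delta_1+3\Delta_K)z_1.$$

Define

$$\tilde\Delta=\sqrt{(\Delta_1+\Delta_K)(\Delta_1+3\Delta_K)},\qquad \tilde\tau=\frac{\tau\tilde\Delta}{\Delta_1+3\Delta_K}.$$

Multiplying $z_2$ by $\tilde\tau/\tau$ restores (S2) and (S3), with $\tilde\lambda=\gamma_1+i\tilde\Delta$ and $\tilde c=1+i\tilde\tau$. The stable pulse train therefore exists for small $\eta$ and $\delta$ whenever $\gamma_1/\tilde\Delta<\tilde\tau\le1/2$. Its limiting period solves (3) with $(\lambda,\nu^*)$ replaced by $(\tilde\lambda,\tilde c)$, so the far-detuned spacing approaches $\tilde\Delta$.

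## S7. Upper bound on the number of lines

Let $I=|a|^2+|b|^2$. The coupling terms cancel in its derivative, so

$$\dot I=2\operatorname{Re}(F^*a)-2\gamma_1|a|^2-2\gamma_2|b|^2\le2|F|\sqrt I-2\gamma_1I.$$

Evaluating this at the maximum of the periodic function $I$ gives $|a|\le|F|/\gamma_1$ at all times. Hence $|\dot b|\le\Lambda|b|$, where $\Lambda=|\nu|+|F|/\gamma_1$.

By Parseval's identity, the power-weighted mean square frequency of the lines of $b$ is at most $\Lambda^2$. At least three quarters of the total power therefore lies within $2\Lambda$ of the carrier. That interval contains at most $4\Lambda/\Omega+1$ lines. If the strongest line has power $S$, then

$$\frac{MS}{2}\le\sum_p|b_p|^2\le\frac43\left(\frac{4\Lambda}{\Omega}+1\right)S,$$

which implies (8). ∎
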